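\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{center}
\begin{LARGE}
The information capacity\\[2pt]
of the Wright--Fisher model\\[5pt]
with free recombination
\end{LARGE}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the information that selection can build up and maintain
in a large population with mutation and free recombination.
Selection is arbitrary, except that relative fitnesses are at most $\sigma$.
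We find the maximal information to first order, at every time and at equilibrium.
For long chromosomes and a small mutation probability $q$ per locus,
the equilibrium value is $c(\sigma)^2/(8q^2)$, where $c(\sigma)$ is the speed
of Fisher's infinitesimal model under truncation selection.
No fitness landscape does better, to first order,
than truncation selection on an additive trait.
\end{abstract}

\section{Introduction}
The question of how much information natural selection can write
into a genome goes back to a paper of Kimura from 1961~\cite{Kimura}.
Ten years later, Eigen~\cite{Eigen} showed that mutation limits the amount
that can be kept. If a master sequence replicates $\sigma$ times faster
than the other sequences, and each locus mutates with probability $q$,
then the master sequence persists only if its length $\ell$
is below $(\ln\sigma)/q$; see~\cite{Cerf} for finite populations.
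Behind such limits lies a simple fact. One round of selection multiplies
the frequency of a genotype by at most $\sigma$, and in an asexual population
this genotype is then copied as a whole.

With recombination the argument breaks down, and it has been known since the work
of Kimura and Maruyama~\cite{KM} that selection can then be much more efficient.
Several authors have estimated the gain.
M\"uhlenbein and Schlierkamp--Voosen~\cite{MS} predict that truncation selection
fixes $\ell$ favourable alleles in a time of order $\sqrt\ell$,
and Baum, Boneh and Garrett~\cite{BBG} analyse a related algorithm.
MacKay~\cite{MacKay} adds mutation, and finds that the tolerable
mutation probability is of order $1/\sqrt\ell$.
Watkins~\cite{W1,W2} views evolution as a communication channel and asks
for its capacity. In simple models he finds the order $1/q^2$ with sex,
against $1/q$ without, the best encodings being very long and weakly specified.
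Peck and Waxman~\cite{PW} argue that recombination and epistasis
offer a way around Eigen's limit. A review can be found in~\cite{VB}.

These computations deal with particular landscapes, typically functions of
the distance to a target sequence, and most of them assume linkage equilibrium
or a Gaussian trait. They indicate what selection can achieve,
but they do not bound what it could achieve on another landscape.
Worden~\cite{Worden1} proposed, without a rigorous proof, a general limit
of a few bits of expressed information per generation, and he has disputed
MacKay's conclusions because of the additivity assumption~\cite{Worden2}.
The closest general result is due to Hled\'{\i}k, Barton and Tka\v{c}ik~\cite{HBT}.
They bound the rate at which information accumulates, under arbitrary selection,
by the population size times the cost of selection.
This bound diverges with the population size.
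To our knowledge, in a large recombining population it was not known
whether the information on a general landscape
is bounded at all in terms of $q$ and $\sigma$.

Our purpose is to solve this extremal problem for two alleles per locus,
random mating and free recombination.
We allow any epistasis, and selection may depend on time and on the history
of the population. We prove that an infinite population can never maintain
more than $2(\ln\sigma)/q^2$ bits. For populations whose size is at least
a suitable power of $\ell$, we obtain the exact asymptotics of the maximal
information. It is governed by MacKay's differential equation, with the constant
of his Gaussian approximation replaced by the true speed of the
infinitesimal model~\cite{BEV}. Thus this equation is a limit for all landscapes.

The main difficulty is that strong epistatic selection can keep the population
far from linkage equilibrium, so that allele frequencies do not describe it.
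We work instead with the pedigree of one individual.
Without selection, pedigrees were used by Rabani, Rabinovich and
Sinclair~\cite{RRS}, and the decay of relative entropy under recombination
was studied by Caputo and Sinclair~\cite{CS}.
We control the effect of selection on the pedigree one locus at a time,
as in Marton's transportation argument~\cite{Marton}.
This reduces the problem to additive traits, for which the efficiency
of truncation in a single generation is classical~\cite{CK}.

Section~\ref{Main} contains the statements.
The upper bounds are prepared in sections~\ref{Ped} and~\ref{Dyn},
the lower bounds in section~\ref{Trunc}, and section~\ref{Synth} concludes.

\section{Main Result}\label{Main}
We first define the model and the information.
We then state two theorems and explain how they are proved.

\subsection{The Wright--Fisher model with recombination}
Let $\sigma>1$, $q\in[0,1/2[$ and $\rho=1-2q$.
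A chromosome is a point of $\Omega=\{-1,1\}^\ell$,
and $\nu$ is the uniform law on $\Omega$.
A child of $x,y\in\Omega$ copies each letter from one of its two parents,
chosen by a fair coin, and then flips it with probability $q$,
independently over the loci. Its letters are thus independent,
with means $\rho(x_i+y_i)/2$.
We write $R(p)$ for the law of a child whose parents are independent with law $p$.

The generation $n$ consists of $m$ chromosomes $X_n(1),\dots,X_n(m)$.
Let $\cF_n$ be generated by the chromosomes and the parentage of all
the individuals up to the generation $n$.
A \emph{selection scheme} is a sequence of $\cF_n$--measurable
probability vectors $f_n$ on $\{1,\dots,m\}$ such that
$$\forall k\in\{1,\dots,m\}\qquad f_n(k)\,\leq\,\sigma/m\,.$$
Given $\cF_n$, the individuals of the generation $n+1$ are independent.
Each of them draws two parents independently according to $f_n$, and is their child.
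This covers proportional selection on any landscape, as long as the maximal fitness
is at most $\sigma$ times the mean fitness, as well as tournaments
of size at most $\sigma$. We set
$$\pi_n=\frac1m\sum_{k=1}^m\delta_{X_n(k)}\,,\qquad
\pi'_n=\sum_{k=1}^m f_n(k)\,\delta_{X_n(k)}\,.$$
Then $\pi_n'$ can be any probability measure with $\pi'_n\leq\sigma\pi_n$,
and $\pi_{n+1}$ is the empirical measure of $m$ samples from $R(\pi'_n)$.
We also allow $m=\infty$. In this case $\pi_n$ and $\pi'_n\leq\sigma\pi_n$
are deterministic, and $\pi_{n+1}=R(\pi'_n)$.

Let $S(x)=x_1+\cdots+x_\ell$. \emph{Truncation selection} is the scheme which keeps
the fraction $1/\sigma$ of the population having the largest values of $S$:
for a suitable threshold $b$, the density $d\pi'_n/d\pi_n$ is $\sigma$ on $\{S>b\}$,
null on $\{S<b\}$, and constant on $\{S=b\}$.

A chromosome sampled from the generation $n$ has law $\bar\pi_n=E(\pi_n)$.
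Its \emph{information}, as in~\cite{HBT}, is the relative entropy
$$H_n\,=\,\sum_{x\in\Omega}\bar\pi_n(x)\ln\frac{\bar\pi_n(x)}{\nu(x)}\,.$$

\subsection{Main result}
Let $H^*(n)$ be the supremum of $H_n$ over all the schemes,
when the initial chromosomes are independent with law $\nu$
(for $m=\infty$, when $\pi_0=\nu$). For the long run we define
\begin{align*}
\overline H\,&=\,\sup\{\,H_n: n\geq\ell^3,\text{ any scheme, any initial law}\,\}\,,\\
\underline H\,&=\,\inf\{\,H_n: n\geq\ell^3,\text{ truncation selection, any initial law}\,\}\,.
\end{align*}
For a law $\mu$ on the line, let $\cT\mu$ be its upper fraction $1/\sigma$, given by
$$\cT\mu(\,]z,\infty[\,)=\min\big(1,\sigma\mu(\,]z,\infty[\,)\big)\,.$$
The infinitesimal model under truncation selection is the sequence of laws defined by
$$\zeta_0=0\,,\qquad \zeta_{k+1}=\frac{Y+Y'}2+\frac G{\sqrt2}\,,$$
where $Y,Y',G$ are independent, $G$ is standard Gaussian,
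and $Y,Y'$ have the image under $\cT$ of the law of $\zeta_k$. Its speed is
$$c\,=\,c(\sigma)\,=\,\sup_{k\geq1}\frac{E(\zeta_k)}k\,.$$
We shall see that $\iota/\sqrt2\leq c\leq\iota$, where $\iota$, the usual
selection intensity, is the mean of the truncated Gaussian law $\cT N(0,1)$.
We set
$$h(u)=\frac{1+u}2\ln(1+u)+\frac{1-u}2\ln(1-u)\,,\qquad -1\leq u\leq 1\,.$$
For $a\geq0$, let $u(t)\in[0,1]$ be the solution of
\begin{equation}\label{ode}
u'\,=\,c\sqrt{1-u^2}-2au\,,\qquad u(0)=0\,.
\end{equation}
It is unique because the right hand side decreases with $u$,
and it increases to $u^*=c/\sqrt{c^2+4a^2}$.

\begin{theorem}\label{main}
Let $\sigma>1$ and $t>0$ be fixed. Consider the regime
$$\ell\to\infty\,,\qquad q\ln\ell\to0\,,\qquad q\sqrt\ell\to a\in[0,\infty]\,,\qquad
\ell^{\,18+6\log_2\sigma}\leq m\leq\infty\,.$$

$\bullet$ If $a<\infty$, then
$$\lim\,\frac1\ell\,H^*\big(\lfloor t\sqrt\ell\rfloor\big)\,=\,h(u(t))\,,$$
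and if in addition $a>0$, then
$\lim\,\underline H/\ell=\lim\,\overline H/\ell=h(u^*)$.

$\bullet$ If $a=\infty$, then
$$\lim\, q^2H^*\big(\lfloor t/q\rfloor\big)=\frac{c^2}8\big(1-e^{-2t}\big)^2\,,\qquad
\lim\, q^2\underline H=\lim\, q^2\overline H=\frac{c^2}8\,.$$
In both cases truncation selection attains the limit of $H^*$.
\end{theorem}

For an infinite population we also have a bound which needs no asymptotics.

\begin{theorem}\label{univ}
Let $m=\infty$ and $q>0$. For every $\ell$, every initial law and every scheme,
$$\forall n\geq0\qquad
\frac{H_n}{\ln2}\,\leq\,\bigg(\rho^n\sqrt\ell+\frac{\sqrt{2\ln\sigma}}q\bigg)^2.$$
\end{theorem}

Theorem~\ref{main} gives an error threshold for all landscapes at once.
For $0<u<1$, an information $\ell h(u)$ can be maintained if
$a<c\sqrt{1-u^2}/(2u)$, and it cannot if the reverse strict inequality holds.
Without mutation we have $u(t)=\sin ct$ until $u$ reaches $1$, so no scheme
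drives a random population to a prescribed chromosome in fewer than
$(1-o(1))\pi\sqrt\ell/(2c)$ generations.

The quantity $H^*(n)$ is the Shannon capacity of the channel whose input is the scheme
and whose output is a chromosome of the generation $n$.
Indeed, the mutual information is at most $H^*(n)$, and conjugating a scheme
by a uniform change of signs yields a mutual information equal to $H_n$.
Finally, the long run value does not require a changing environment.
For $m=\infty$, truncation selection has a fixed point by Brouwer's theorem,
and this fixed point is an equilibrium for the constant landscape $d\pi'/d\pi$.
We have not tried to optimise the exponent in the condition on $m$.

\subsection{Sketch of proof}
An individual has $2^d$ ancestors $d$ generations back.
Selection changes the law of its pedigree up to that depth by a relative entropy
of order $2^d\ln\sigma$, while each of these ancestors contributes a fraction $2^{-d}$
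of its genome. The two factors compensate, and each generation moves the vector
of the conditional means of the letters by a bounded Euclidean distance.
This proves theorem~\ref{univ}.

It also shows that the last $O(\ln\ell)$ generations create little information.
The information is therefore carried by the average chromosome of the ancestors,
and we bound it by a potential $\Psi$ which involves only the tails of additive traits.
These tails are well approximated in a population of polynomial size.
For a trait which nearly realises the potential, optimality determines
the segregation variance, whatever the linkage disequilibrium.
Such a trait follows the infinitesimal model, so it cannot advance faster than
at speed $c$. A convexity argument then shows that it is best to treat
all the loci equally, and this gives~\eqref{ode}.
For the lower bound we must know that the segregation variance is not lost;
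we deduce this from the upper bound.

\subsection{Notation}\label{Not}
Until section~\ref{Synth} the size $m$ is finite.
The word \emph{asymptotically} and the symbols $o$, $O$ refer to
a sequence of parameters in the regime of theorem~\ref{main}.
All the estimates are uniform over the schemes. We set
$$r=6+2\log_2\sigma\,,\qquad\text{so that}\qquad
m\geq\ell^{3r}\,,\qquad 2\sigma(2/3)^r\leq1/4\,.$$
We write $|\cdot|$ for the Euclidean norm, and $\Phi(b)=\sum_ih(b_i)$ for $b\in[-1,1]^\ell$.
From the series $h(u)=\sum_{k\geq1}u^{2k}/(2k(2k-1))$ we see that $h(u)$ is a convex
increasing function of $u^2$, and that $u^2/2\leq h(u)\leq u^2\ln2$.

We treat the two cases of theorem~\ref{main} together.
If $a<\infty$, we set
$$s=\sqrt\ell\,,\quad\ \lambda(t)=h(u(t))\,,\quad\
\Gamma(h(u))=\big(c\sqrt{1-u^2}-2au\big)\artanh u$$
for $0\leq u<1$, and $\lambda_{\max}=\ln2$. If $a=\infty$, we set
$$s=\frac1q\,,\qquad \lambda(t)=\frac{c^2}8(1-e^{-2t})^2\,,\qquad
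\Gamma(\lambda)=c\sqrt{2\lambda}-4\lambda\,,$$
and $\lambda_{\max}=\infty$. We extend $\Gamma$ to $\lambda_{\max}$ by its limit, possibly $-\infty$.
In both cases $\ln\ell=o(s)$, $s\leq\sqrt\ell$ asymptotically,
and $qs$ has a finite limit $\alpha$.
Let $\lambda^*=\lim_{t\to\infty}\lambda(t)$.
The function $\Gamma$ is positive on $]0,\lambda^*[$ and negative on $]\lambda^*,\lambda_{\max}]$, and
\begin{equation}\label{time}
\int_0^{\lambda(t)}\frac{d\lambda}{\Gamma(\lambda)}=t\qquad\text{whenever }\lambda(t)<\lambda^*.
\end{equation}
We will use twice the mean central limit theorem~\cite{Goldstein}, in the following form.
If $\Xi$ is a sum of independent centred variables bounded by $b$,
and $\tau^2$ is its variance, then for every $1$--Lipschitz function $\varphi$,
\begin{equation}\label{clt}
|E\varphi(\Xi)-E\varphi(\tau G)|\,\leq\,b\,.
\end{equation}

\section{Bounds along the pedigree}\label{Ped}
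Here we bound the information of a chromosome in terms of its ancestors.
The first two subsections are valid for all values of $\ell,m,q$.

\subsection{Comparison with the neutral pedigree}
Let us fix $n$. We index ancestors by words $\omega$ over $\{1,2\}$, which form a binary tree.
The label $I_\emptyset$ is uniform on $\{1,\dots,m\}$ and independent of the process.
If $\omega$ has length $d<n$, then $I_{\omega1},I_{\omega2}$ are the labels of the parents
of the individual $I_\omega$ of the generation $n-d$.
For $\omega$ of length $d\leq n$ we set $Z_\omega=X_{n-d}(I_\omega)$.
The pedigree of depth $d$ is the family of the pairs $(I_\omega,Z_\omega)$
for $\omega$ of length at most $d$.
A collision is a pair of distinct words having the same length and the same label.

\begin{lemma}\label{dom}
Let $1\leq d\leq n$. Conditionally on $\cF_{n-d}$, the following holds.

(i) The law of the pedigree of depth $d$ is at most $\sigma^{2^{d+1}}$ times
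its neutral law, obtained by taking $f_{n-d},\dots,f_{n-1}$ uniform.

(ii) Take a subtree of depth at most $d$ with $e$ edges, containing the root.
Prescribe labels on it, which are distinct within each level smaller than $d$.
The pedigree carries these labels with probability at most $\sigma^em^{-e-1}$.

(iii) A collision of length at most $d$ occurs with probability at most $(2\sigma)^{2d}/m$.
\end{lemma}
\begin{proof}
A possible value of the pedigree prescribes the label of the root and,
for at most $2^d-1$ distinct individuals, their two parents and their chromosome.
Given the past, the prescriptions concerning one generation have a probability
which is a product of weights $f(k)\leq\sigma/m$, two per individual,
and of reproduction probabilities which do not depend on the scheme.
We bound each weight by $\sigma/m$ and we condition successively,
starting from the last generation. This gives (i).
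The same argument gives (ii), since the $e$ edges correspond to distinct choices of a parent.

For (iii), consider a collision of minimal length $k$.
The paths from the root to the two words form a subtree with $e\leq2k$ edges.
At most $m^e$ labellings of this subtree give the same label to the two words.
By (ii), the probability in question is at most
$\sum_{k\leq d}\binom{2^k}2\sigma^{2k}/m\leq(2\sigma)^{2d}/m$.
\end{proof}

\subsection{The contribution of the recent generations}
Let $Z^d$ be the average of the $Z_\omega$ over the $2^d$ words of length $d$.
For a random vector $U\in\R^\ell$, we define $\widehat U$ by
$$\widehat U_i\,=\,E\big(U_i\,\big|\,Z^0_1,\dots,Z^0_{i-1}\big)\,.$$
The chain rule for the relative entropy reads $H_n=E\,\Phi(\widehat Z^0)$.

\begin{proposition}\label{recent}
For $1\leq j\leq n$,
$$\Big(E\big|\widehat Z^0-\rho^j\widehat Z^j\big|^2\Big)^{1/2}\,\leq\,
\Big(8\ln\sigma+\frac{4\ell(2\sigma)^{2j}}m\Big)^{1/2}\ \sum_{d=0}^{j-1}\rho^d\,.$$
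\end{proposition}
\begin{proof}
Let $\xi^d=Z^d-\rho Z^{d+1}$, so that $Z^0-\rho^jZ^j=\sum_{d<j}\rho^d\xi^d$.
Let us fix $d<j$. Let $\cG_i$ be generated by $\cF_{n-d-1}$,
the labels of the pedigree of depth $d+1$, and the first $i$ letters of its chromosomes.
Let $D_i$ be the relative entropy of the conditional law, given $\cG_{i-1}$,
of the $i$--th letters of these chromosomes, with respect to the corresponding neutral law.
By the chain rule and lemma~\ref{dom}~(i),
$$\sum_{i=1}^\ell E(D_i)\,\leq\,2^{d+2}\ln\sigma\,.$$
Under the neutral law, the loci are independent given $\cG_0$.
Suppose that there is no collision of length $d$; this event belongs to $\cG_0$.
Under the neutral law given $\cG_{i-1}$, the variable $\xi^d_i$ is then an average
of $2^d$ independent centred variables, each ranging in an interval of length $2$.
Hoeffding's lemma and the entropy inequality give, for the true law,
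$$\forall t\in\R\qquad t\,E(\xi^d_i\,|\,\cG_{i-1})\,\leq\,D_i+2^{-d}t^2/2\,,$$
whence $E(\xi^d_i\,|\,\cG_{i-1})^2\leq2^{1-d}D_i$.
If there is a collision we use $|\xi^d_i|\leq2$.
Since $Z^0_1,\dots,Z^0_{i-1}$ are $\cG_{i-1}$--measurable,
Jensen's inequality and lemma~\ref{dom}~(iii) yield
$$E\big|\widehat\xi^{\,d}\big|^2\,\leq\,2^{1-d}\,2^{d+2}\ln\sigma+4\ell(2\sigma)^{2j}/m\,.$$
We conclude with Minkowski's inequality.
\end{proof}

\subsection{The potential}
Let $\kappa\in\,]0,1[$ be fixed, and set $B=\artanh\kappa$ and $\Theta=[-B,B]^\ell$.
To each $\theta\in\R^\ell$ we associate the additive trait
$$L_\theta(x)\,=\,\sum_{i=1}^\ell\big(\kappa\,\theta_ix_i-\ln\cosh\theta_i\big)\,,\qquad x\in[-1,1]^\ell.$$
Projecting $\theta$ on $\Theta$ can only increase $L_\theta(x)$. Moreover
\begin{equation}\label{dual}
\max_\theta L_\theta(x)\,=\,\Phi(\kappa x)\,\leq\,\ell\ln2\,,
\end{equation}
and the maximum is attained at $\theta_i=\artanh(\kappa x_i)$.
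The \emph{potential} of a law $p$ on $\Omega$ is
$$\Psi(p)\,=\,\min\big\{\,\psi\in\R:\ p(L_\theta>\psi+sz)\leq z^{-r}
\text{ for all }\theta\in\R^\ell,\ z>0\,\big\}\,.$$
Since $L_0=0$, we have $-s\leq\Psi(p)\leq\ell\ln2$.

\begin{proposition}\label{info}
Let $\eps>0$ and $j=\lceil3\log_2\ell\rceil$. There exist $\kappa$ and $C$
such that, asymptotically, for any initial law and any $n\geq j$,
$$H_n\,\leq\,(1+\eps)\,E\,\Psi(\pi_{n-j})+C(s+j^2)\,.$$
\end{proposition}
\begin{proof}
For $\eta>0$ small enough and $\kappa=1-\eta$, we have
$$\forall u,v\in[-1,1]\qquad h(u)\,\leq\,(1+\eps)h(\kappa v)+(u-v)^2/\eta^2\,.$$
Indeed, if $|u-v|>\eta|u|$, this follows from $h(u)\leq u^2$.
Otherwise $|\kappa v|\geq(1-\eta)^2|u|$ and $|\kappa v-u|\leq2\eta$,
and we use that $h(u)/u^2$ is uniformly continuous and at least $1/2$.
Let $N=2^j$. We have $\ell^3\leq N\leq2\ell^3$ and
$(2\sigma)^{2j}/m=N^{r-4}/m=O(\ell^{-12})$.
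Proposition~\ref{recent} and Jensen's inequality give
$$H_n\,\leq\,(1+\eps)\,E\,\Phi(\kappa Z^j)+O(j^2)\,.$$
We now condition on $\cF_{n-j}$ and we write $\psi=\Psi(\pi_{n-j})$.
For $\theta\in\Theta$ and $1\leq k\leq N$, the set
$A=\{L_\theta>\psi+3s\sqrt{N/k}\}$ satisfies $\pi_{n-j}(A)\leq3^{-r}(k/N)^{r/2}$.
The paths from the root to $k$ given words of length $j$ have in total at most
$$\sum_{d=1}^j\min(2^d,k)\,\leq\,k\big(3+\log_2(N/k)\big)$$
edges. By lemma~\ref{dom}~(ii), the probability that there is no collision and
that $Z_\omega\in A$ for at least $k$ words of length $j$ is at most
$$\binom Nk\sigma^{k(3+\log_2(N/k))}\pi_{n-j}(A)^k\,\leq\,
\Big(e\,\sigma^33^{-r}(N/k)^{1+\log_2\sigma-r/2}\Big)^k\,\leq\,e^{-k}\,.$$
We sum over $k\geq\ell^2$ and over the $e^{O(\ell\ln\ell)}$ points of
$\Theta\cap\ell^{-1}\mathbb Z^\ell$.
Outside an event of probability $O(1/\ell)$, for all these $k$ and $\theta$,
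the $k$--th largest of the $N$ values $L_\theta(Z_\omega)$ is at most
$\psi+3s\sqrt{N/k}$, which is positive. As $L_\theta$ is affine and at most $\ell$,
$$L_\theta(Z^j)\,\leq\,\frac{\ell^3}N+\frac1N\sum_{k=1}^N\Big(\psi+3s\sqrt{N/k}\Big)
\,\leq\,1+\psi+6s\,.$$
Rounding $\theta\in\Theta$ towards $0$ to the grid changes $L_\theta$ by at most $2$,
so $\Phi(\kappa Z^j)\leq\psi+6s+3$ by~\eqref{dual}.
On the exceptional event we use $\Phi\leq\ell\leq\psi+s+\ell$.
Thus $E\,\Phi(\kappa Z^j)\leq E\,\Psi(\pi_{n-j})+O(s)$.
\end{proof}

\section{Dynamics of the potential}\label{Dyn}
We prove that $\Psi/s^2$ stays below the curve $\lambda(t)$.
The parameter $\kappa\in\,]0,1[$ is arbitrary and fixed throughout the section.

\subsection{Orbits}
Let $\delta=\ell^{-r-1}$. Two laws on $\Omega$ are called \emph{close}
if they differ by at most $\delta$ on every half--space.
An \emph{orbit} is a sequence of laws $p_0,\dots,p_n$ such that,
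for each $k<n$, the law $p_{k+1}$ is close to $R(p'_k)$ for some law $p'_k\leq\sigma p_k$.
If each $p'_k$ is obtained from $p_k$ by truncation selection,
we speak of a truncation orbit.

\begin{lemma}\label{orbit}
Asymptotically, the empirical measure of $m$ independent samples from any law
is close to this law with probability at least $1-\exp(-\ell^4)$,
and every law $p$ close to $\nu$ satisfies $\Psi(p)\leq0$.
\end{lemma}
\begin{proof}
By Sauer's lemma, half--spaces cut out at most $(2^\ell+1)^{\ell+1}$ subsets of $\Omega$.
Since $m\delta^2\geq\ell^4$, the first claim follows from Hoeffding's inequality.
Next, $\int e^{L_\theta}d\nu\leq1$, so that
$p(L_\theta>sz)\leq e^{-sz}+\delta\leq z^{-r}$ for $1\leq z\leq\ell$.
The other values of $z$ are trivial.
\end{proof}

\subsection{The infinitesimal model}
\begin{lemma}\label{gauss}
We have $\iota/\sqrt2\leq c\leq\iota$, and $P(\zeta_k\geq ck+z)\leq e^{-z^2/2}$ for $k\geq1$, $z\geq0$.
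\end{lemma}
\begin{proof}
A density is strongly log--concave with parameter $\tau^2$ if it is the product of
$e^{-z^2/(2\tau^2)}$ and a log--concave function.
The map $\cT$ preserves this property, and the parameters add under convolution~\cite{SW}.
Since $1/4+1/4+1/2=1$, each $\zeta_k$, $k\geq1$, has the property with parameter $1$.
By Caffarelli's contraction theorem~\cite{Caff}, $\zeta_k$ has the law of $\varphi(G)$
for a nondecreasing $1$--Lipschitz function $\varphi$.
Hence truncation raises its mean by at most $\iota$, and $c\leq\iota$.
The tail bound follows from Gaussian concentration and $E(\zeta_k)\leq ck$.
Finally, truncation maximises the mean among the reweightings bounded by $\sigma$.
One of these truncates the last Gaussian term only,
so $E(\zeta_{k+1})\geq E(\zeta_k)+\iota/\sqrt2$ for $k\geq1$.
\end{proof}

The next lemma says that the initial variation contributes only a bounded amount to the response.

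\begin{lemma}\label{scalar}
There exists $C_0\geq r+2$, depending only on $\sigma$, with the following property.
Let $v\geq0$, $T\geq C_0$, and let $\mu_0,\dots,\mu_T$ be laws on $[-\infty,\infty[$.
Suppose that $\mu_0(\,]z,\infty[\,)\leq z^{-r}$ for $z>0$, and that $\mu_{k+1}$ is the law of
$(Y+Y')/2+vG/\sqrt2$, where $Y,Y',G$ are independent and $Y,Y'$ have a common law
$\mu'_k\leq\sigma\mu_k$. Then
$$\forall z\geq1\qquad\mu_T\big(\,[\,cvT+C_0(1+v^2)+z,\infty[\,\big)\,\leq\,z^{-r}/2\,.$$
\end{lemma}
\begin{proof}
We build pairs $(U_k,W_k)$ such that $U_k+vW_k$ has law $\mu_k$, starting with $W_0=0$.
We reweight the law of $(U_k,W_k)$ by $(d\mu'_k/d\mu_k)(U_k+vW_k)$,
we take two independent pairs $(U,W)$, $(U',W')$ with the new law, and we set
$$U_{k+1}=\frac{U+U'}2\,,\qquad W_{k+1}=\frac{W+W'}2+\frac G{\sqrt2}\,.$$
The weight is at most $\sigma$, so by induction $W_k$ is stochastically smaller than $\zeta_k$.

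Suppose that $P(U_k>b_k+z)\leq2^{-k}z^{-r}$ for all $z>0$; this holds for $k=0$ with $b_0=0$.
If $U_{k+1}>b_k+z$, then one of $U,U'$ exceeds $b_k+3z/2$, or both exceed $b_k+z/2$. Thus
$$P(U_{k+1}>b_k+z)\,\leq\,2^{-k}z^{-r}\big(1/4+\sigma^24^r2^{-k}z^{-r}\big)\,.$$
The last factor is at most $1/2$ when $z\geq\gamma_k=4(4\sigma^22^{-k})^{1/r}$.
So the hypothesis holds at rank $k+1$ with $b_{k+1}=b_k+\gamma_k$.
Let $b=1+\sum_k\gamma_k<\infty$. For $T\geq r+2$ and $z\geq1$ we get
$P(U_T\geq b+z/2)\leq z^{-r}/4$. By lemma~\ref{gauss} and the inequality $(x+y)^2\geq4xy$,
$$P\big(vW_T\geq cvT+(r+2)v^2+z/2\big)\,\leq\,e^{-(r+2)z}\,\leq\,z^{-r}/4\,.$$
We take $C_0=\max(b,r+2)$.
\end{proof}

\subsection{A block of generations}
We first compare the gain due to selection with the loss due to mutation.

\begin{lemma}\label{convex}
Let $\theta\in\Theta$ depend on $\ell$, and let $b_i=\tanh\theta_i$. Suppose that
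$$\frac{\Phi(b)}{s^2}\to\lambda\,,\qquad
\frac1{s^2}\sum_i\theta_i^2(\kappa^2-b_i^2)\to v^2\,,\qquad
\frac{2q}s\,\theta\cdot b\to d\,,$$
with finite limits and $v\geq0$. Then $v^2\leq2\lambda$ and $cv-d\leq\Gamma(\lambda)$.
\end{lemma}
\begin{proof}
We define $V$ and $J$ on $[0,\ln2[$ by
$$V(h(\tanh t))=t^2(1-\tanh^2t)\,,\qquad J(h(\tanh t))=t\tanh t\,,\qquad t\geq0\,.$$
Their derivatives at $h(\tanh t)$ are $2-2t\tanh t$ and $1+\sinh(2t)/(2t)$.
So $V$ is concave, $J$ is convex, and $V(x)\leq2x\leq J(x)$.
This gives $v^2\leq2\lambda$. If $a=\infty$, it also gives $d\geq4\lambda$, as required.
If $a<\infty$, then $s^2=\ell$, and Jensen's inequality yields
$v^2\leq V(\lambda)$ and $d\geq2aJ(\lambda)$. In this case $\Gamma=c\sqrt V-2aJ$.
\end{proof}

For an integer $T\geq C_0$, we set
$$\Gamma_T(\lambda)\,=\,\max\Big(-1,\ \Gamma(\lambda)+\frac{C_0(1+2\lambda)}T\Big)\,,$$
with $\Gamma_T(\infty)=-1$, and $\Gamma_T(\lambda)=\Gamma_T(0)$ for $\lambda<0$.
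This function is finite and continuous on the compact set $[0,\lambda_{\max}]$.

\begin{proposition}\label{block}
Let $T\geq C_0$ be fixed. Uniformly over the orbits $p_0,\dots,p_T$,
we have $\Psi(p_k)\leq\Psi(p_0)+O(s)$ for $k\leq T$, and
$$\Psi(p_T)\,\leq\,\Psi(p_0)+sT\,\Gamma_T\big(\Psi(p_0)/s^2\big)+o(s)\,.$$
\end{proposition}
\begin{proof}
Let $\psi=\Psi(p_0)$ and
$$F_k(z)\,=\,\sup_{\theta\in\R^\ell}p_k(L_\theta>\psi+sz)\,=\,\sup_{\theta\in\Theta}p_k(L_\theta>\psi+sz)\,.$$
We have $F_0(z)\leq z^{-r}$ for $z>0$, and $F_k(z)=0$ for $z\geq\ell$.

\emph{Step 1: one generation.}
Let $\theta\in\Theta$ and let $x'$ be a child of $x,y$. Then
\begin{equation}\label{step}
L_\theta(x')\,=\,\frac{L_{\rho\theta}(x)+L_{\rho\theta}(y)}2+\Xi-D(\theta)\,,
\end{equation}
where
$$\Xi=\kappa\,\theta\cdot\Big(x'-\rho\,\frac{x+y}2\Big)\,,\qquad
D(\theta)=\sum_i\int_\rho^1\theta_i\tanh(t\theta_i)\,dt\,.$$
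Let $\beta=\kappa/B$. Since $\tanh t\geq\beta t$ on $[0,B]$, we have $D(\theta)\geq q\beta|\theta|^2$.
By Hoeffding's lemma, the variable $W=(\Xi-D(\theta))/s$ satisfies
\begin{equation}\label{expo}
E\big(e^{\beta W}\,\big|\,x,y\big)\,\leq\,
\exp\Big(\frac{\beta^2|\theta|^2}{s^2}\Big(\frac12-qs\Big)\Big)\,\leq\,2\,.
\end{equation}
For the last inequality, note that $|\theta|\leq Bs$ if $a<\infty$, and $qs=1$ if $a=\infty$.

\emph{Step 2: the far tails.}
If two numbers have a sum larger than $7z/4$, then one of them exceeds $3z/2$,
or both exceed $z/4$. So~\eqref{step} and~\eqref{expo} give
$$F_{k+1}(z)\,\leq\,\delta+2e^{-\beta z/8}+2\sigma F_k(3z/2)+\sigma^2F_k(z/4)^2\,.$$
We recall that $2\sigma(2/3)^r\leq1/4$, and that $\delta\leq z^{-r}/\ell$ for $z\leq\ell$.
By induction there are constants $z_1,\dots,z_T>0$, depending only on $\sigma,\kappa$,
such that asymptotically
\begin{equation}\label{tails}
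\forall k\in\{1,\dots,T\}\quad\forall z\geq z_k\qquad F_k(z)\,\leq\,z^{-r}/2\,.
\end{equation}
In particular $\Psi(p_k)\leq\psi+sz_k$, which is the first claim.

For the second claim, by compactness, it is enough to consider a sequence of orbits
along which $\psi/s^2\to\lambda\in[0,\lambda_{\max}]$, and to prove that asymptotically
$$\forall z>0\qquad F_T(\Delta+z)\leq z^{-r}\,,\qquad\text{where }\ \Delta=T\,\Gamma_T(\lambda)\,.$$
This is trivial for $z\leq1$, and it follows from~\eqref{tails} when $z$ exceeds some constant $z^*$.
Suppose that it fails. Along a subsequence there are $\theta\in\Theta$, depending on $\ell$,
and $z^{(\ell)}\to z\in[1,z^*]$ such that
\begin{equation}\label{contra}
p_T\big(L_\theta>\psi+s(\Delta+z^{(\ell)})\big)\,>\,(z^{(\ell)})^{-r}\,.
\end{equation}
We extract further subsequences when needed.
If $|\theta|/s\to\infty$, then $a=\infty$, and $W\to-\infty$ in probability by~\eqref{expo}.
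In view of~\eqref{step} and~\eqref{tails}, this contradicts~\eqref{contra}.
Thus $|\theta|=O(s)$. We set $b_i=\tanh\theta_i$, and we may suppose that
the limits $v,d$ of lemma~\ref{convex} exist.

Let $\theta^k=\rho^{T-k}\theta$ and $Y_k=(L_{\theta^k}-\psi)/s$. Note that $|\theta^k-\theta|=O(qs)=O(1)$.
We may suppose that the laws of $Y_k$ under $p_k$ and $p'_k$ converge weakly on $[-\infty,\infty]$,
to $\mu_k$ and $\mu'_k\leq\sigma\mu_k$ respectively.
By~\eqref{tails} these limits do not charge $+\infty$. Moreover
\begin{equation}\label{ends}
\mu_0(\,]z',\infty[\,)\leq(z')^{-r}\ \text{ for all }z'>0\,,\qquad
\mu_T(\,[\Delta+z,\infty[\,)\geq z^{-r}\,.
\end{equation}

\emph{Step 3: the segregation variance.}
Let $K,C,\eps>0$ and $k\leq T$. We claim that
\begin{equation}\label{rigid}
\sup_{|g|\leq Cs}\ p_k\big(Y_k(x)\geq-K,\ |g\cdot(\kappa x-b)|>\eps s^2\big)\,\longrightarrow\,0\,.
\end{equation}
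Indeed, the second derivative of $\ln\cosh$ is at most $1$, so
$$L_{\theta^k+tg}(x)\,\geq\,L_{\theta^k}(x)+t\,g\cdot(\kappa x-b)-t^2|g|^2/2-|t|\,|g|\,|\theta^k-\theta|\,.$$
On the event in~\eqref{rigid}, for one of the two values $t=\pm\eps/C^2$,
the right hand side is at least $\psi+\eps^2s^2/(2C^2)-O(s)$.
The probability is therefore at most $2F_k(z')$, with $z'$ of order $s$, and this tends to $0$.

We apply~\eqref{rigid} first with $k=T$ and $g=\theta$. We have
$$L_\theta(x)=\Phi(b)+\theta\cdot(\kappa x-b)\,,$$
and by~\eqref{ends}, $L_\theta=\psi+O(s)$ on a set whose $p_T$--measure stays away from $0$.
Hence $\Phi(b)/s^2\to\lambda$. In particular $\lambda$ is finite, and lemma~\ref{convex} applies.

Next, let $x,y$ be independent with law $p'_k\leq\sigma p_k$.
We apply~\eqref{rigid} to $x$ with $g_i=\kappa\theta_i^2y_i$, conditionally on $y$,
and then to $y$ with $g_i=\theta_i^2b_i$. Both vectors have norm at most $B|\theta|=O(s)$.
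On the event $\{Y_k(x)\geq-K,\,Y_k(y)\geq-K\}$ we obtain, in probability,
$$\kappa^2\sum_i\theta_i^2x_iy_i\,=\,\kappa\sum_i\theta_i^2b_iy_i+o(s^2)\,=\,\sum_i\theta_i^2b_i^2+o(s^2)\,.$$
We write~\eqref{step} with $\theta^{k+1}$ in place of $\theta$.
On the same event, the conditional variance of $\Xi/s$ given $x,y$ satisfies
$$\frac{\kappa^2}{s^2}\sum_i(\theta^{k+1}_i)^2\Big(1-\rho^2\,\frac{1+x_iy_i}2\Big)\,\longrightarrow\,\frac{v^2}2
\qquad\text{in probability.}$$

\emph{Step 4: the limit.}
The summands of $\Xi/s$ are bounded by $2B/s$. By~\eqref{clt}, on the above event
the conditional law of $\Xi/s$ converges in probability to that of $vG/\sqrt2$.
We also have $D(\theta^{k+1})/s\to d$.
When one parent has $Y_k<-K$, the child has $Y_{k+1}<-K/4$, except on an event
whose probability is small for large $K$, by~\eqref{expo} and~\eqref{tails}.
Letting $K\to\infty$, and using that $p_{k+1}$ is close to $R(p'_k)$,
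we find that $\mu_{k+1}$ is the law of
$$\frac{Y+Y'}2+\frac{vG}{\sqrt2}-d\,,$$
where $Y,Y',G$ are independent and $Y,Y'$ have law $\mu'_k$.
Lemma~\ref{scalar} applies to the laws $\mu_k$ shifted by $kd$. By lemma~\ref{convex},
$$T(cv-d)+C_0(1+v^2)\,\leq\,T\,\Gamma(\lambda)+C_0(1+2\lambda)\,\leq\,\Delta\,.$$
Thus $\mu_T([\Delta+z,\infty[\,)\leq z^{-r}/2$, in contradiction with~\eqref{ends}.
\end{proof}

\begin{corollary}\label{upper}
Consider a sequence of orbits $p_0,\dots,p_n$, where $n$ depends on $\ell$.

$\bullet$ If $p_0$ is close to $\nu$ and $n/s\to t\in[0,\infty[$, then $\limsup\Psi(p_n)/s^2\leq\lambda(t)$.

$\bullet$ If $a>0$ and $n\geq\ell^2$, then $\limsup\Psi(p_n)/s^2\leq\lambda^*$.
\end{corollary}
\begin{proof}
Let $\lambda_k=\Psi(p_{kT})/s^2$. By proposition~\ref{block}, uniformly in $k$,
$$\lambda_{k+1}\,\leq\,\lambda_k+\frac Ts\big(\Gamma_T(\lambda_k)+o(1)\big)\,,$$
and the last incomplete block adds at most $O(1/s)$.

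We begin with the first claim. If $\lambda(t)=\lambda^*$, then $a=0$ and $\lambda^*=\ln2$,
and there is nothing to prove. Otherwise let $\lambda'\in\,]\lambda(t),\lambda^*[$.
The function $\Gamma_T$ is positive on $]-\infty,\lambda^*]$, where we set
$\Lambda(x)=\int_0^xd\lambda/\Gamma_T(\lambda)$.
By~\eqref{time} and monotone convergence, we can fix $T$ such that $\Lambda(\lambda')>t$.
We have $\lambda_0\leq0$ by lemma~\ref{orbit}. As long as $\lambda_k\leq\lambda'$,
$$\Lambda(\lambda_{k+1})\,\leq\,\Lambda(\lambda_k)+(1+o(1))\,T/s\,.$$
Asymptotically, the level $\lambda'$ is therefore not reached while $kT\leq n$.

For the second claim, let $\lambda'\in\,]\lambda^*,\lambda_{\max}[$.
We fix $T$ and $\eta>0$ such that $\Gamma_T\leq-2\eta$ on $[\lambda',\lambda_{\max}]$.
Above $\lambda'$, the sequence $\lambda_k$ decreases by at least $\eta T/s$ at each step.
Below $\lambda'$, it increases by at most $O(1/s)$.
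Since $\lambda_0\leq\ell/s^2$, it stays below $\lambda'+O(1/s)$ after $O(\ell)$ generations.
\end{proof}

\section{Truncation selection}\label{Trunc}
We turn to the lower bound. We follow the mean trait
$$M(p)\,=\,\frac1{\sqrt\ell}\int S\,dp\,.$$

\subsection{The overlap of two parents}
We show that a small potential forces two typical chromosomes to differ at many loci.

\begin{lemma}\label{overlap}
Let $u\in[0,1]$, and let $p$ be a law depending on $\ell$ such that
$\limsup\Psi(p)/\ell\leq h(u)$ for every $\kappa\in\,]0,1[$. Then
$$\iint\Big(\frac{x\cdot y}\ell-u^2\Big)_+dp(x)\,dp(y)\,\longrightarrow\,0\,.$$
\end{lemma}
\begin{proof}
Let $u'>u$. We claim that $p(g\cdot x>u'\sqrt\ell)\to0$, uniformly over the unit vectors $g$.
If not, along a subsequence there are sets $A$ with $p(A)\geq\eta>0$,
whose barycentre $\bar x$ under $p$ satisfies $|\bar x|\geq u'\sqrt\ell$.
We choose $\kappa$ with $\kappa u'>u$, and $\theta_i=\artanh(\kappa\bar x_i)$.
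The mean of $L_\theta$ on $A$ is $\Phi(\kappa\bar x)$. This is at least $\ell h(\kappa u')$,
because $h$ is a convex increasing function of the square of its argument.
By the definition of $\Psi$, the same mean is at most
$\Psi(p)+2s/\eta\leq\ell h(u)+o(\ell)$, a contradiction.

Let now $\eta>0$. The matrix $\int xx^{\mathsf T}dp$ is nonnegative and has trace $\ell$.
Let $\Pi$ be the projection on its eigenspaces with eigenvalues larger than $\eta\ell$.
The rank of $\Pi$ is at most $1/\eta$. We apply the claim to finite nets of the unit sphere
of its range, and we get $|\Pi x|\leq(u+o(1))\sqrt\ell$ in probability.
Moreover, the integral of $(x\cdot y-\Pi x\cdot\Pi y)^2$ is the sum of the squares
of the remaining eigenvalues, so it is at most $\eta\ell^2$.
The upper limit of the integral in the statement is thus at most $\sqrt\eta$.
\end{proof}

\subsection{The response to selection}
\begin{lemma}\label{response}
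Let $T\geq1$ and $u\in[0,1]$ be fixed, and let $v=\sqrt{1-u^2}$.
Consider a sequence of truncation orbits $p_0,\dots,p_T$ in which every $p_k$
satisfies the hypothesis of lemma~\ref{overlap}. Then
$$M(p_T)\,\geq\,\rho^TM(p_0)+v\,E(\zeta_T)-o(1)\,.$$
\end{lemma}
\begin{proof}
Let $\cC$ be the class of the convex nondecreasing $1$--Lipschitz functions.
We prove by induction on $k\leq T$ that, uniformly over $\varphi\in\cC$,
$$\int\varphi\big(S/\sqrt\ell\big)\,dp_k\,\geq\,E\,\varphi\big(\rho^kM(p_0)+v\zeta_k\big)-o(1)\,.$$
For $k=0$ this is Jensen's inequality. Suppose that it holds at rank $k$.
For nondecreasing $\varphi$ we have the classical formula~\cite{RU}
$$\int\varphi\,d\cT\mu\,=\,\min_{b\in\R}\Big(b+\sigma\int(\varphi-b)_+\,d\mu\Big)\,,$$
and $(\varphi-b)_+\in\cC$ whenever $\varphi\in\cC$.
So the inequality remains true if we replace $p_k$ by $p'_k$,
and $\zeta_k$ by a variable $Y$ having the truncated law.

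For a child of $x,y$, the trait $S/\sqrt\ell$ is the sum of $\rho(S(x)+S(y))/(2\sqrt\ell)$
and of independent centred terms bounded by $2/\sqrt\ell$,
whose total variance $\tau^2$ is at least $(1-x\cdot y/\ell)/2$.
By lemma~\ref{overlap} and $p'_k\leq\sigma p_k$, the mean of $(v/\sqrt2-\tau)_+$
under $p'_k\otimes p'_k$ tends to $0$.
For every $b$, the function $\tau\mapsto E\varphi(b+\tau G)$ is nondecreasing
and $1$--Lipschitz on $[0,\infty[$. Together with~\eqref{clt}, this gives
$$\int\varphi\Big(\frac S{\sqrt\ell}\Big)dR(p'_k)\geq
\iint E\varphi\Big(\rho\,\frac{S(x)+S(y)}{2\sqrt\ell}+\frac{vG}{\sqrt2}\Big)dp'_k(x)\,dp'_k(y)-o(1).$$
The integrand belongs to $\cC$ as a function of $S(x)/\sqrt\ell$, and of $S(y)/\sqrt\ell$.
We replace these two variables, one after the other, by independent copies of $\rho^kM(p_0)+vY$.
Replacing $\rho v$ by $v$ then costs $O(q)$.
Finally, passing from $R(p'_k)$ to the close law $p_{k+1}$ costs at most $2\delta\sqrt\ell$.
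This completes the induction, and we take $\varphi(z)=z$.
\end{proof}

We set $w(t)=u(t)$ and $v(t)=\sqrt{1-u(t)^2}$ if $a<\infty$,
and $w(t)=c(1-e^{-2t})/2$ and $v(t)=1$ if $a=\infty$. In both cases $w'=cv-2\alpha w$, so
\begin{equation}\label{duhamel}
w(t)\,=\,c\int_0^te^{-2\alpha(t-t')}v(t')\,dt'\,.
\end{equation}
If $a>0$, then $\alpha>0$ and $w(\infty)=c\,v(\infty)/(2\alpha)$.

\begin{proposition}\label{lower}
Consider a sequence of truncation orbits $p_0,\dots,p_n$.

$\bullet$ If $p_0$ is close to $\nu$ and $n/s\to t\in\,]0,\infty[$, then $\liminf M(p_n)/s\geq w(t)$.

$\bullet$ If $a>0$ and $n=2\ell^2$, then $\liminf M(p_n)/s\geq w(\infty)$.
\end{proposition}
\begin{proof}
Let us fix $T$. In the first case, corollary~\ref{upper}, which holds for every $\kappa$,
shows that lemma~\ref{response} applies to any block starting at a time $kT$ with $kT/s\to t'$.
We take there $u=u(t')$ if $a<\infty$, and $u=0$ if $a=\infty$, since then $s^2=o(\ell)$.
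By compactness of $[0,t]$, uniformly over $(k+1)T\leq n$,
$$M(p_{(k+1)T})\,\geq\,\rho^TM(p_{kT})+v(kT/s)\,E(\zeta_T)-o(1)\,.$$
We have $M(p_0)=o(1)$. The last incomplete block is harmless,
because $M(p_{k+1})\geq\rho M(p_k)-o(1)$ at every step.
We iterate, and we recognise a Riemann sum for~\eqref{duhamel}:
$$\liminf\frac{M(p_n)}s\,\geq\,\frac{E(\zeta_T)}{cT}\,w(t)\,.$$
In the second case the same recursion holds from the time $\ell^2$ on,
with $v(\infty)$ in place of $v(kT/s)$.
The starting value is forgotten, since $|M|\leq\sqrt\ell$ and $\rho^{\ell^2}\sqrt\ell\to0$.
As $s(1-\rho^T)\to2\alpha T$, we get the same bound with $w(\infty)$.
It remains to take the supremum over $T$.
\end{proof}

\section{Synthesis}\label{Synth}
We first prove theorem~\ref{main} for finite $m$.
With the notation of section~\ref{Not}, we have to show that
$H^*(\lfloor ts\rfloor)/s^2\to\lambda(t)$ and, when $a>0$, that
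$\underline H/s^2$ and $\overline H/s^2$ tend to $\lambda^*$.
By lemma~\ref{orbit}, over any given stretch of at most $2\ell^2$ generations,
the measures $\pi_k$ form an orbit with probability $1-o(1/\ell)$.
For the uniform initial condition, $\pi_0$ is moreover close to $\nu$ with such a probability.
Since $|\Psi|$ and $|M|$ are at most $\ell$,
the exceptional events do not affect the expectations below.

Let $\eps>0$, and let $\kappa,j$ be as in proposition~\ref{info}. We have $j=o(s)$.
For $n=\lfloor ts\rfloor$ and the uniform initial condition,
the first part of corollary~\ref{upper} gives
$E\,\Psi(\pi_{n-j})\leq(\lambda(t)+o(1))s^2$, for any scheme.
For $a>0$ and $n\geq\ell^3$, its second part, applied to the $\ell^2$ generations
before $n-j$, gives $E\,\Psi(\pi_{n-j})\leq(\lambda^*+o(1))s^2$,
for any scheme and any initial law.
We use proposition~\ref{info} and we let $\eps$ go to $0$:
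$$\limsup\frac{H^*(\lfloor ts\rfloor)}{s^2}\,\leq\,\lambda(t)\,,\qquad
\limsup\frac{\overline H}{s^2}\,\leq\,\lambda^*\,.$$
Conversely, Jensen's inequality gives
$$H_n\,=\,E\,\Phi(\widehat Z^0)\,\geq\,\ell\,h\Big(\frac{E\,M(\pi_n)}{\sqrt\ell}\Big)
\,\geq\,\frac12\big(E\,M(\pi_n)\big)^2\,.$$
Under truncation selection, we apply proposition~\ref{lower} to the first
$\lfloor ts\rfloor$ generations, or to the last $2\ell^2$ generations before a time $n\geq\ell^3$.
We use the first of the two inequalities above if $a<\infty$, and the second one if $a=\infty$.
We obtain $\liminf H_{\lfloor ts\rfloor}/s^2\geq\lambda(t)$ and
$\liminf\underline H/s^2\geq\lambda^*$, which match the upper bounds.

Let now $(p_k,p'_k)_{k\geq0}$ be a scheme for an infinite population, with $\ell,q$ fixed.
We approximate it by a population of size $m$, sampled initially from $p_0$.
We take for $\pi'_k$ a probability measure lying between $\min(p'_k,\sigma\pi_k)$ and $\sigma\pi_k$.
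By induction and the law of large numbers, $\pi_k\to p_k$ and $\pi'_k\to p'_k$
in probability as $m\to\infty$, for every $k$.
So $H_n$ converges to its value for the infinite population.
Truncation selection is a continuous function of $\pi_k$,
so it is likewise the limit of truncation selection in finite populations.
A sequence of infinite populations violating theorem~\ref{main} would thus yield
a sequence of finite populations violating it.
This proves theorem~\ref{main} for $m=\infty$.

Finally, we use $h(u)\leq u^2\ln2$, $|\widehat Z^n|\leq\sqrt\ell$,
and proposition~\ref{recent} with $j=n$. For finite $m$ and $q>0$ we get
$$\sqrt{\frac{H_n}{\ln2}}\,\leq\,\rho^n\sqrt\ell
+\frac1{2q}\Big(8\ln\sigma+\frac{4\ell(2\sigma)^{2n}}m\Big)^{1/2}.$$
Sending $m$ to $\infty$ in the above approximation, we obtain theorem~\ref{univ}.

\end{document}
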